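\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\emb}{emb}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Graphs that shatter at a small separator are reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reconstruction conjecture is classical for disconnected graphs, but it is open already for graphs with a cut vertex. One obstacle is that parity constructions can hide the places where the leaves of a graph are attached. Here, we show that such obstructions cannot hide a large attached structure. We prove that a graph on $n$ vertices is reconstructible if deleting some $q\geq1$ vertices leaves at least $Cq(q+\log^2 n)\log n$ components, where $C$ is an absolute constant. The same holds if the graph has a proper module or a pendant tree with at least $C\log^2 n\log\log n$ vertices. For pendant trees the leaf-deleted subgraphs suffice, and for that statement the bound is best possible up to a factor $O((\log\log n)^3)$.
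\end{abstract}

{\small {\bf Keywords:} Reconstruction; Separators; Permutation groups}

{\small {\bf AMS Subject Classification:} 05C60, 20B25}

\section{Introduction}

Kelly and Ulam conjectured that two graphs on at least three vertices are isomorphic whenever they have the same vertex-deleted subgraphs (see~\cite{BH}). The earliest results concern graphs that fall apart easily. Kelly~\cite{Kelly} settled disconnected graphs and trees, and Bondy~\cite{Bondy} settled graphs with a cut vertex and no leaves. For graphs with leaves the problem is still open.

A natural strategy for such graphs is to delete only leaves, so that the rest of the graph stays in place. Bondy conjectured that this works when there are sufficiently many leaves, and Bryant~\cite{Bryant} showed that it does not. The same question arises in phylogenetics, where leaves are labelled and degree-2 vertices are suppressed. There, van Iersel and Moulton~\cite{vIM} proved that a network with at least five leaves is leaf-reconstructible if it has a non-trivial cut-edge. On the other hand, Erd\H{o}s, van Iersel and Jones~\cite{EIJ} gave non-reconstructible networks with any number $r\geq4$ of leaves. In their examples the positions of the leaves encode a parity, which is lost when any one leaf is deleted.

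This raises the question of how much can be hidden in this way. It is a question about objects attached to a fixed graph, considered up to its automorphisms (cf.~\cite{ACKR,Thatte}). The closest earlier result is due to Brignall, Georgiou and Waters~\cite{BGW}. They showed that the maximal modules of a non-reconstructible graph are closed under taking induced subgraphs, apart from one small case. It follows that a proper module with about $\sqrt{2n}$ vertices makes an $n$-vertex graph reconstructible. For parts attached at several vertices, there is the further difficulty that the attachment vertices must be recognised after a deletion.

Here, we show that polylogarithmic bounds suffice, also for parts with several attachment vertices. There is an absolute constant $C$ such that a graph $G$ on $n\geq3$ vertices is reconstructible in each of the following cases.
\begin{enumerate}
\item For some non-empty vertex set $B$ and some $d$, the graph $G-B$ has at least $C|B|(d+\log^2n)\log n$ components with at most $d$ neighbours each (Theorem~\ref{thm:separator}). One can always take $d=|B|$. Nothing is assumed about the sizes or the structure of the components.
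\item $G$ has a proper module with at least $C\log^2n\log\log n$ vertices (Theorem~\ref{thm:module}).
\item $G$ has a pendant tree with at least $C\log^2n\log\log n$ vertices (Theorem~\ref{thm:pendant}).
\end{enumerate}
In the third case the leaf-deleted subgraphs already determine $G$. A nested parity construction shows that they need not do so for pendant trees of order $c(\log n/\log\log n)^2$ (Theorem~\ref{thm:example}). Hence the threshold for leaf-reconstruction is $(\log n)^{2+o(1)}$.

These results do not settle the reconstruction conjecture, but they restrict every counterexample. For instance, a counterexample in a fixed proper minor-closed class has toughness $\Omega(1/\log^3n)$. By contrast, Ivanov~\cite{Ivanov} recently showed that non-isomorphic graphs can share an arbitrarily large fraction of their vertex-deleted subgraphs.

We proceed in the following order. Section~\ref{sec:prelim} contains definitions and the results that we quote. In Section~\ref{sec:alt} we study large alternating groups induced by graph automorphisms, and in Section~\ref{sec:weights} we use this to reconstruct vertex weights. Section~\ref{sec:modules} treats modules and pendant trees, and Section~\ref{sec:separators} treats separators.

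\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A \emph{card} of $G$ is a graph $G-v$, considered up to isomorphism, and the \emph{deck} of $G$ is its multiset of cards. We call $G$ \emph{reconstructible} if every graph with the same deck is isomorphic to $G$. We use two results of Kelly~\cite{Kelly}. First, disconnected graphs on at least three vertices, and hence their complements, are reconstructible. Second (\emph{Kelly's lemma}), two graphs with the same deck contain equally many copies, and equally many induced copies, of each graph with fewer vertices.

For a vertex set $U$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$. We call $U$ a \emph{module} if each vertex of $N(U)$ is adjacent to all of $U$. A \emph{coloured graph} has colours on its vertices and edges, which automorphisms must preserve. Logarithms are to base~2, and we put
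\[
k=k(n)=\max\{5,\lceil\log n\rceil\},\qquad t(n)=200k^2\lceil\log(200k)\rceil .
\]
Thus $t(n)=O(\log^2n\log\log n)$.

\subsection{Permutation groups}

We use the following known results.
\begin{itemize}
\item[(G1)] If $|W|\geq30$ and $k\leq|W|/6$, then a subgroup of $\Alt(W)$ of index less than $\binom{|W|}{k}$ contains $\Alt(W\setminus S)$ for some $S$ with $|S|<k$ \cite[Theorem 5.2A]{DM}.
\item[(G2)] (Babai's Unaffected Stabilizers Lemma~\cite{Babai}.) Let $\Gamma$ be a permutation group on at most $n$ points. Let $\varphi:\Gamma\to\Sym(W)$ be a homomorphism whose image contains $\Alt(W)$, where $|W|>\max\{8,2+\log n\}$. Let $U$ be the set of points $v$ with $\varphi(\Gamma_v)\supseteq\Alt(W)$. Then the image of the pointwise stabiliser of $U$ contains $\Alt(W)$.
\item[(G3)] A primitive group of degree $s$ that does not contain $\Alt(s)$ has order less than $4^s$ \cite{PS}.
\item[(G4)] A subdirect product of copies of a non-abelian simple group is a direct product of diagonal subgroups, one for each class of a partition of the copies \cite{Scott}.
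\end{itemize}

\begin{observation}\label{obs:kernel}
Suppose that a group induces $\Alt(W)$ on $W$, and that it acts on another set with orbits of size at most $b$. If $|W|>\max\{b,4\}$, then the kernel of the second action also induces $\Alt(W)$ on $W$.
\end{observation}

Indeed, otherwise the simple group $\Alt(W)$ would be a section of a power of $\Sym(b)$.

\subsection{Least monomials}

The next lemma is an algebraic version of the counting arguments of Lov\'asz~\cite{Lovasz} and M\"uller~\cite{Muller}. It is the familiar fact that divisors of standard monomials are standard.

\begin{lemma}\label{lem:least}
Let $f_1,\dots,f_p$ be real functions on a finite set $\Omega$, and let $\lambda$ be a linear functional on $\mathbb R^\Omega$. Fix a total order on the formal monomials in $f_1,\dots,f_p$ that is compatible with multiplication. If $\mm$ is the least monomial with $\lambda(\mm)\neq0$, then the divisors of $\mm$ are linearly independent functions on $\Omega$.
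\end{lemma}
\begin{proof}
Take a linear relation among the divisors, with largest term $\mathfrak d$. Multiplying it by $\mm/\mathfrak d$ expresses $\mm$ as a combination of smaller monomials. Then $\lambda(\mm)=0$, a contradiction.
\end{proof}

\section{Large alternating groups}\label{sec:alt}

Throughout this section and the next, $X$ is a coloured graph with vertex set $V$ and $|V|\leq n$. We first show that, where $\Aut(X)$ acts like a large alternating group, a permutation that extends locally also extends globally. In particular, no parity can be stored there. This is in the spirit of Liebeck's exponential lower bound for graphs whose automorphism group is alternating~\cite{Liebeck}. The induction is a non-abelian analogue of the regularity argument of Church and Ellenberg for FI-modules~\cite{CE}.

\begin{lemma}\label{lem:patch}
Let $R_p$, for $p\in W$, be disjoint non-empty vertex sets that are permuted by $\Gamma=\Aut(X)$, and let $Y$ be their union. Suppose that $|W|\geq6k$ and that $\Gamma$ induces at least $\Alt(W)$ on these sets. Let $\pi$ be a permutation of $Y$ that permutes the sets $R_p$ and that agrees with some automorphism on any $4k$ of them. Then $\pi$ extends to an automorphism of $X$.
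\end{lemma}
\begin{proof}
Let $\varphi$ be the action of $\Gamma$ on $W$, and write $\pi$ also for the permutation it induces on $W$. Since $\binom{|W|}{k}>n$, (G1) gives for each vertex $v$ a set $S$ with $|S|<k$ and $\varphi(\Gamma_v)\supseteq\Alt(W\setminus S)$. The intersection of two such sets is again such a set, so there is a smallest one, $\supp(v)$. Supports are $\Gamma$-equivariant, and $p\in\supp(v)$ for $v\in R_p$. Put $V_S=\{v:\supp(v)\subseteq S\}$.

A \emph{local map} on $S$ is an isomorphism $\alpha:X[V_S]\to X[V_{\pi S}]$ that agrees with $\pi$ on $Y\cap V_S$ and satisfies $\supp(\alpha v)=\pi\supp(v)$ for all $v$. By assumption, there is a local map on every set of size at most $4k$. We need one on $W$, and this is the case $I=\emptyset$, $S=W$ of the following claim.

\emph{Claim.} Let $I\subseteq S\subseteq W$ with $|I|\leq k$. Let $\beta$ be a map defined on the vertices of $V_S$ whose support does not contain $I$. Call a set $S'$ with $I\subseteq S'\subseteq S$ \emph{solvable} if some local map on $S'$ agrees with $\beta$ wherever both are defined. If every $S'$ with $|S'\setminus I|\leq4k-2|I|$ is solvable, then so is $S$.

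We use downward induction on $|I|$. If $|I|=k$, then $\beta$ is defined on all of $V_S$. Any two vertices of $V_S$ lie in $V_{S'}$ for a solvable $S'$, and the corresponding sets $V_{\pi S'}$ cover $V_{\pi S}$. So $\beta$ is itself a local map.

Now let $|I|<k$. Let $S_0$ be a maximal solvable set, with solution $\alpha$, and suppose that there is a point $p\in S\setminus S_0$. Then $|S_0\setminus I|\geq4k-2|I|$. On the vertices of $V_{S_0+p}$ whose support does not contain $I+p$, define $\beta'$ to be $\alpha$ on $V_{S_0}$ and $\beta$ elsewhere. A local map on $S_0+p$ that agrees with $\beta'$ would contradict the maximality of $S_0$. By induction, it suffices to find such a map on each set $S'+p$ with $I\subseteq S'\subseteq S_0$ and $|S'\setminus I|\leq4k-2|I|-2$.

Choose $q\in S_0\setminus S'$, and let $\alpha'$ be a solution for $\beta$ on $S'+q+p$. The map $g=\alpha'^{-1}\alpha$ is an automorphism of $X[V_{S'+q}]$ that preserves supports. It fixes the vertices in $Y$ and the vertices whose support does not contain $I$. Since $|W\setminus S'|\geq2k+2$, we may apply (G2) to $\varphi^{-1}(\Alt(W\setminus S'))$. This gives $\gamma\in\Gamma$ that fixes $V_{S'}$ and $S'$ pointwise and maps $q$ to $p$.

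Then $\gamma g\gamma^{-1}$ is an automorphism of $X[V_{S'+p}]$ with the properties just listed for $g$, and it equals $g$ on $V_{S'}$. Hence $\alpha'\gamma g\gamma^{-1}$ is a local map on $S'+p$ that agrees with $\beta$ and equals $\alpha$ on $V_{S'}$, as required.
\end{proof}

Next we locate such an alternating group inside any very large transitive group.

\begin{lemma}\label{lem:tables}
Let $\Delta$ be a transitive group on a set $O$ of size $m\leq n$, with $|\Delta|\geq(48k)^m$. Then $O$ can be partitioned into \emph{tables}, each consisting of $s\geq24k$ \emph{rows} of $b\leq k$ points, such that $\Delta$ permutes the tables and the rows. Moreover, for each table $Y$, the pointwise stabiliser of $O\setminus Y$ induces at least $\Alt(s)$ on the rows of $Y$.
\end{lemma}
\begin{proof}
Note that $m\geq48k$. In a maximal chain of block systems, take the finest system whose blocks have size at least $k$, and call these blocks cells. Each cell consists of $s$ blocks of the preceding system, called subcells, of size $a<k$. The stabiliser of a cell acts primitively on its subcells.

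Let $\Delta_0$ be the kernel of the action on cells, and let $\Lambda$ be the group that $\Delta_0$ induces on the subcells. We have $|\Delta:\Delta_0|\leq n^{m/k}\leq2^m$ and $|\Delta_0|\leq a^m|\Lambda|$. Therefore
\[
|\Lambda|\geq(24k/a)^m>24^m .
\]
So $\Lambda$ induces a group of order more than $24^s$ on the subcells of each cell. This group is normal in a primitive group. By (G3) it contains $\Alt(s)$, and $s>24$.

By (G4), the derived subgroup of $\Lambda$ is a direct product of diagonal copies of $\Alt(s)$. Let a table be the union of the cells on which one copy acts. Let a row be the union of those subcells of a table that have a given stabiliser in this copy. All automorphisms of $\Alt(s)$ come from $\Sym(s)$, so a row contains one subcell from each cell of its table. The group $\Delta$ permutes the copies, and hence the tables and the rows. Let $b\geq a$ be the size of a row.

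The group $\Lambda$ acts faithfully by conjugation on the product of the $m/(sb)$ copies, and it normalises each copy. Thus $|\Lambda|\leq(s!)^{m/(sb)}\leq s^{m/b}$, and so $s\geq(24k/a)^b$. This gives $b\leq k$ and $s\geq(24k/a)^a\geq24k$. Finally, the preimage in $\Delta_0$ of one copy stabilises every subcell outside its table, so Observation~\ref{obs:kernel} gives the last assertion.
\end{proof}

We now combine the two lemmas to obtain a full wreath product on each table.

\begin{lemma}\label{lem:wreath}
Let $\Delta$ be the group induced by $\Aut(X)$ on an orbit $O$, and suppose that $\Delta$ satisfies the hypothesis of Lemma~\ref{lem:tables}. Let $Y$ be a table with a chosen row $R_0$, and let $M_1$ be the group induced on $Y$ by the pointwise stabiliser of $R_0$. Let $T_Y$ be the group of all permutations of $O$ that fix $O\setminus Y$ pointwise and agree on each single row of $Y$ with some element of $M_1$. Then $T_Y\leq\Delta$.
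\end{lemma}
\begin{proof}
Let $M$ and $M_0$ be the groups induced on $Y$ by the stabiliser of $Y$ and by the pointwise stabiliser of $O\setminus Y$, respectively. Then $M_0$ is normal in $M$. By Observation~\ref{obs:kernel}, the elements of $M_0$ that fix up to $8k$ given rows pointwise induce at least the alternating group on the other rows. We use this repeatedly.

Let $\pi\in T_Y$, and let $E$ be a set of $4k$ rows. We claim that $\pi$ agrees on these rows with an element of $M_0$. After multiplying $\pi$ by an element of $M_0\cap M_1$, we may assume that it stabilises each row in $E$. It fixes $R_0$ pointwise. So it is enough to show the following: if $R\in E\setminus\{R_0\}$ and $g\in M_1$ stabilises $R$, then some element of $M_0$ equals $g$ on $R$ and fixes the other rows of $E$ pointwise.

Choose a set $E'$ of $4k-1$ rows other than $R$ and $R_0$. Choose $u\in M_0$ that maps $R$ to $R_0$ and fixes the rows in $E'\cup g^{-1}E'$ pointwise. Then $gu^{-1}g^{-1}u$ lies in $M_0$, equals $g$ on $R$, and fixes the rows in $E'$ pointwise. Conjugate it by an element of $M_0$ that fixes $R$ pointwise and maps $E'$ to $E\setminus\{R\}$. This proves the claim.

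Now give each vertex of $O\setminus Y$ its own colour, and apply Lemma~\ref{lem:patch}.
\end{proof}

\section{Reconstructing weights}\label{sec:weights}

A \emph{weighting} of $X$ is a vector $x$ of non-negative integers indexed by $V$. We write $|x|$ for the sum of its entries and $e_i$ for a unit vector. Two weightings are \emph{equivalent} if an automorphism of $X$ maps one to the other, and $[x]$ is the equivalence class of $x$.

\begin{definition}
A pair $x,y$ of non-equivalent weightings is \emph{critical} if, for each $l\geq1$, the multisets $\{[x-e_i]:x_i=l\}$ and $\{[y-e_j]:y_j=l\}$ are equal.
\end{definition}

The members of a critical pair have the same multiset of entries. Moreover, a translate of $y$ differs from $x$ in at most two entries. For a polynomial $f$ in variables $z_i$, $i\in V$, put
\[
\lambda(f)=\sum_{\gamma\in\Aut(X)}\bigl(f(\gamma x)-f(\gamma y)\bigr).
\]
We call the weightings in $[x]\cup[y]$ \emph{states}.

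\begin{lemma}\label{lem:moments}
Let $x,y$ be critical. Then $\lambda(f)=0$ whenever $\deg f<|x|$. If $|\alpha|=|x|$, then $\lambda(z^\alpha)$ depends only on $[\alpha]$, and it is non-zero exactly when $\alpha$ is a state.
\end{lemma}
\begin{proof}
Write $\binom z\alpha=\prod_i\binom{z_i}{\alpha_i}$. We have $\sum_ix_i\binom{x-e_i}\alpha=(|x|-|\alpha|)\binom x\alpha$. Summing this over $\Aut(X)$, for both $x$ and $y$, shows that $\lambda$ vanishes on $\binom z\alpha$ when $|\alpha|<|x|$. These polynomials span all polynomials of degree less than $|x|$.

If $|\alpha|=|x|$, then $z^\alpha$ equals $\binom z\alpha\prod_i\alpha_i!$ up to terms of lower degree. On states, $\binom z\alpha$ is the indicator function of $\alpha$. The second statement follows.
\end{proof}

The next lemma is the central step. We use Lemma~\ref{lem:least} twice: first to show that the group is large, and then, modulo the wreath products of Lemma~\ref{lem:wreath}, to show that there are few states.

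\begin{lemma}\label{lem:mean}
Let $x,y$ be a critical pair that is zero outside a single orbit $O$ of size $m$. Then $\prod_{i\in O}(x_i+1)<(100k)^m$.
\end{lemma}
\begin{proof}
Suppose not. Let $\Delta$ be the group induced on $O$, and let $\Omega$ be the set of states. Order the monomials in the $z_i$ by degree and then lexicographically. By Lemma~\ref{lem:moments}, the least monomial on which $\lambda$ is non-zero is $z^\alpha$ for a state $\alpha$. Lemma~\ref{lem:least} gives
\begin{equation}\label{eq:many}
2|\Delta|\geq|\Omega|\geq\prod_{i\in O}(x_i+1)\geq(100k)^m.
\end{equation}
So Lemmas~\ref{lem:tables} and~\ref{lem:wreath} apply. Choose one row in each table, and call the other rows \emph{ordinary}. The group $T=\prod_YT_Y\leq\Delta$ contains the pointwise stabiliser of the chosen rows. Hence $|\Delta:T|\leq n^{m/s}\leq2^m$.

A \emph{type} is a $T$-orbit of non-zero weightings supported on a single ordinary row. For each type $\tau$ of total weight at most $|x|$, put $p_\tau=\sum_{\alpha\in\tau}z^\alpha$. Consider monomials in the $p_\tau$ and in the $z_i$ with $i$ in a chosen row. Order them by their degree in $z$, then by the number of factors $p_\tau$, and then lexicographically. For a weighting $\alpha$ of $O$ with $|\alpha|=|x|$, let $\mm(\alpha)$ be the product of the powers $z_i^{\alpha_i}$ over the chosen rows and of one factor $p_\tau$ for each non-zero ordinary row, where $\tau$ is its type. By the definition of $T_Y$, the monomial $\mm(\alpha)$ determines the $T$-orbit of $\alpha$.

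Expand a monomial $\mm$ of degree $|x|$ with $\nu$ factors $p_\tau$ as a non-negative combination of terms $z^\alpha$. Each $\alpha$ that occurs has at most $\nu$ non-zero ordinary rows. Those with exactly $\nu$ such rows are the $\alpha$ with $\mm(\alpha)=\mm$. Let $\nu_0$ be the least number of non-zero ordinary rows in a state. By Lemma~\ref{lem:moments}, for $\nu\leq\nu_0$ we have $\lambda(\mm)\neq0$ if and only if $\mm=\mm(\alpha)$ for a state $\alpha$. So the least monomial on which $\lambda$ is non-zero is $\mm(x^*)$ for some state $x^*$.

Fix a table $Y$ with chosen row $R_0$, and suppose that $\theta$ different types occur in $Y$ in $x^*$. By Lemma~\ref{lem:least}, the $2^\theta$ square-free products of the corresponding $p_\tau$ are linearly independent on $\Omega$. Their values at a state depend only on the $T_Y$-orbit of its restriction to $Y$. For a state $\delta x$ with $\delta\in\Delta$, this orbit is determined by the restriction of $\delta^{-1}$ to $R_0$, because $M_1\leq T_Y$. The same holds for $\delta y$. Hence $2^\theta\leq2n^b$, and $\theta\leq bk+1$.

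Call the multiset of weights in a row its \emph{content}. Allowing for zero rows and the chosen row, each table has at most $bk+3$ different contents in $x^*$. Every state differs from a translate of $x^*$ in at most two entries. So in every state, each table has at most $bk+5\leq2bk$ different contents. Since $T$ stabilises each table, a $T$-orbit of states has size at most $(2bk\cdot b!)^{m/b}$. There are at most $2\cdot2^m$ such orbits. Now \eqref{eq:many} gives
\[
(25k)^b\leq2bk\cdot b!\leq2b^2k^b,
\]
which is impossible.
\end{proof}

\begin{theorem}\label{thm:weights}
In a critical pair on a coloured graph with at most $n$ vertices, every weight is less than $t(n)$.
\end{theorem}
\begin{proof}
We use two reductions, each of which refines the colouring. Let $i$ be a vertex of maximum weight in $x$, with $x_i\geq2$. After translating $y$, we have $x-e_i=y-e_j$ for some $j$ with $y_j=x_i$.

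First, let $O$ be the orbit of $i$. By Lemma~\ref{lem:moments}, $x$ and $y$ have the same total weight on $O$. So $j\in O$, and $x$ and $y$ agree outside $O$. Add the weights outside $O$ to the colours of those vertices, and then set these weights to zero. If a weighting $x-e_{i'}$ with $i'\in O$ was equivalent to $y-e_{j'}$, then $j'\in O$, and the equivalence preserves the new colours. Hence the new pair is critical. Repeating this, we reach a critical pair with the same maximum weight that is zero outside one orbit contained in $O$.

Second, let $L=200k$ and suppose that $x_i>L$. Then $\min(x,L)=\min(y,L)$, coordinatewise. Add this vector to the colours and subtract it from both weightings. Lowering a weight greater than $L$ does not change the vector, so the new pair is critical. The maximum weight has dropped by $L$, and the new orbit of $i$ consists of vertices whose old weight was at least $L$.

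For a pair that is zero outside an orbit of size $m$, Lemma~\ref{lem:mean} shows that fewer than $m(1-1/\log L)$ vertices have weight at least $L$. Put $J=k\lceil\log L\rceil$. If the maximum weight is at least $t(n)=LJ$, then we can alternate the two reductions and apply this estimate $J$ times. This gives $1\leq n(1-1/\log L)^J\leq ne^{-k}<1$, a contradiction.
\end{proof}

\section{Modules and pendant trees}\label{sec:modules}

We first extend Theorem~\ref{thm:weights} from weights to more general attachments.

\begin{definition}
Suppose we are given a class of \emph{objects}, each with a non-negative integer \emph{size}. Each object of positive size has a non-empty finite multiset of \emph{cards}, which are objects of size one less. Objects of size zero have no cards. A \emph{decoration} of $X$ assigns an object to each vertex. Its \emph{deck} is the multiset of decorations, up to automorphisms of $X$, obtained by replacing one object by one of its cards.
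\end{definition}

We call two decorations an \emph{exceptional pair} if, after applying an automorphism to one of them, they agree and have size zero at all vertices but one, and the two objects at that vertex have the same multiset of cards. The next lemma is Kelly's argument for components; see also~\cite{BGW}.

\begin{lemma}\label{lem:objects}
Two decorations with the same deck and total size at least $3$ either use the same multiset of objects or form an exceptional pair.
\end{lemma}
\begin{proof}
Let $a_\sigma$ and $a'_\sigma$ count the occurrences of $\sigma$ in the two decorations. Let $c$ be the size of the deck, $c_\sigma$ the number of cards of $\sigma$, and $c_{\tau\sigma}$ the multiplicity of $\sigma$ as a card of $\tau$. Then $\sigma$ occurs $a_\sigma(c-c_\sigma)+\sum_\tau a_\tau c_{\tau\sigma}$ times in the deck, and the same holds with $a'$.

If $a\neq a'$, take $\sigma$ of largest size with $a_\sigma\neq a'_\sigma$. Then $c_\sigma=c$, so $\sigma$ is the only object of positive size in one of the decorations. Every member of the deck therefore has exactly one object of positive size. As the total size is at least $3$, the other decoration also has exactly one. Comparing the decks shows that the pair is exceptional.
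\end{proof}

\begin{lemma}\label{lem:decor}
Let $X$ have at most $n$ vertices. Suppose that two decorations of $X$ have the same deck, and that one of them contains an object of size at least $t(n)$. Then they are equivalent or form an exceptional pair.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:objects}, we may assume that they use the same multiset of objects. Starting from the large object, choose a chain $\sigma_p,\dots,\sigma_0$ in which each $\sigma_{l-1}$ is a card of $\sigma_l$, where $p\geq t(n)$. The members of the deck that arise by replacing $\sigma_l$ by $\sigma_{l-1}$ can be recognised from their multisets of objects. Each occurrence of $\sigma_l$ gives the same number of them.

One such member shows that, after applying an automorphism, the two decorations differ only at vertices where both have objects from the chain. Colour these chain vertices with one new colour, and the other vertices by their objects, keeping the old colours as well. Give weight $l$ to a vertex carrying $\sigma_l$, and weight zero to the vertices outside the chain. If the decorations are not equivalent, we obtain a critical pair with maximum weight $p$. This contradicts Theorem~\ref{thm:weights}.
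\end{proof}

In the following proof, the recognition of the quotient follows~\cite{BGW}. A graph on at least four vertices is \emph{prime} if it has no module $M$ with $1<|M|<|V(G)|$.

\begin{theorem}\label{thm:module}
A graph on $n$ vertices that has a module $M$ with $t(n)<|M|<n$ is reconstructible.
\end{theorem}
\begin{proof}
Let $G$ be such a graph, and let $H$ have the same deck. We may assume that both graphs and their complements are connected. By Gallai's theorem~\cite{Gallai}, the maximal proper modules of such a graph partition its vertices, and the quotient is prime. We may take $M$ to be maximal, so $4\leq|M|\leq n-3$.

A prime induced subgraph of $G$ lies inside $M$ or meets $M$ in at most one vertex, so it has at most $n-3$ vertices. A large prime graph on $n$ vertices has a prime induced subgraph on $n-1$ or $n-2$ vertices~\cite{ST}. Hence $H$ is not prime.

Deleting a vertex from a maximal module with at least two vertices preserves the quotient. Any other card has a smaller prime quotient, or is disconnected, or has a disconnected complement. So $G$ and $H$ have the same quotient $Q$, and they define decorations of $Q$ with the same deck. Here the objects are the non-empty graphs, and the size of a graph is its order minus one.

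By Lemma~\ref{lem:decor}, only an exceptional pair remains. In that case $G$ and $H$ arise by substituting graphs $F$ and $F'$ with the same deck for the same vertex of $Q$. By Kelly's lemma, $G$ and $H$ contain equally many induced copies of $F$. Applied to $F$ and $F'$, the same lemma shows that equally many of these copies use a proper subset of the substituted graph. So $F'$ is a copy of $F$, and $G\cong H$.
\end{proof}

A connected graph with a cycle consists of its 2-core, obtained by repeatedly deleting leaves, together with a rooted tree at each vertex of the 2-core. We call these its \emph{pendant trees}. The size of a rooted tree is its number of non-root vertices.

\begin{theorem}\label{thm:pendant}
Let $G$ be a connected graph on $n$ vertices with a pendant tree of size at least $t(n)$. Then $G$ is determined by its multiset of leaf-deleted subgraphs. In particular, $G$ is reconstructible.
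\end{theorem}
\begin{proof}
A graph with the same leaf-deleted subgraphs is connected and has the same 2-core $Q$. The two graphs define decorations of $Q$ with the same deck, where the cards of a rooted tree arise by deleting a non-root leaf. By Lemma~\ref{lem:decor}, it suffices to show that a rooted tree is determined by its cards.

This is clear for sizes at most $2$. A larger tree can be regarded as a decoration of an edgeless graph by its branches at the root, padded with empty branches. By Lemma~\ref{lem:objects}, two trees with the same cards have the same branches, or each has a single branch and these branches have the same cards. In the second case we use induction.

Finally, the deck of $G$ determines its number of edges, so the leaf-deleted cards can be recognised.
\end{proof}

We now show that the exponent $2$ in $t(n)$ cannot be lowered in Theorem~\ref{thm:pendant}. The construction stacks parity gadgets of the kind used in~\cite{CFI,EIJ} along a tree.

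\begin{theorem}\label{thm:example}
There is a constant $c>0$ such that, for infinitely many $n$, some connected graph on $n$ vertices has a vertex adjacent to at least $c(\log n/\log\log n)^2$ leaves and is not determined by its leaf-deleted subgraphs.
\end{theorem}
\begin{proof}
Let $s\geq2$. Let $\mathcal T$ be the rooted tree of height $s$ in which each internal node has $s$ numbered children. For $g\in\Aut(\mathcal T)$, let $\chi(g)$ be the product, over all internal nodes $u$, of the sign of the bijection from the children of $u$ to those of $gu$. Then $\chi$ is a homomorphism. It takes the value $-1$ on an involution that swaps two sibling subtrees and fixes everything else.

We build a coloured graph $X$. It has a vertex $v^+$ for each leaf $v$ of $\mathcal T$, and vertices $u^+,u^-$ for each internal node $u$. Take an ordering $c_1,\dots,c_s$ of the children of $u$ and signs $\epsilon_1,\dots,\epsilon_s$, all positive if the children are leaves. For each such choice add a vertex, and join it to each $c_i^{\epsilon_i}$ by an edge of colour $i$. Also join it to $u^\epsilon$ by an edge of colour $0$, where $\epsilon$ is the product of the $\epsilon_i$ and the sign of the ordering. Colour the vertices by their height and kind, and give the two vertices of the root different colours.

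Every automorphism of $X$ induces some $g\in\Aut(\mathcal T)$. Working up from the leaves, $g$ has a unique candidate extension, and this swaps the two root vertices exactly when $\chi(g)=-1$. So $\Aut(X)$ induces $\ker\chi$ on the leaves. Encode edge colours by subdividing edges, and vertex colours by attaching cycles of different lengths. We obtain a connected uncoloured graph $Q$ with minimum degree $2$ and $s^{O(s)}$ vertices, whose automorphisms induce the same group.

Define leaf weightings $P_j(a)$ of trees of height $j$ as follows. Let $P_0(a)$ be the weight $a$, and let the children in $P_j(a)$ carry
\[
P_{j-1}(0),\ \dots,\ P_{j-1}(s-2),\ P_{j-1}(s-1+a).
\]
By induction on $j$, lowering a positive weight in $P_j(a)$ by one either makes two sibling subtrees isomorphic, or gives $P_j(a-1)$ with $a\geq1$.

Put $x=P_s(0)$ and $y=gx$, where $\chi(g)=-1$. Siblings have different total weights in $x$, so only the identity fixes $x$. Thus $x$ and $y$ are not equivalent under $\ker\chi$. On the other hand, for $x_i\geq1$ the weighting $x-e_i$ is fixed by some $\tau$ with $\chi(\tau)=-1$. Then $g\tau\in\ker\chi$ maps $x-e_i$ to $y-e_{gi}$.

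Attach $x_i$, respectively $y_i$, new leaves at each vertex $i^+$ of $Q$. The two graphs are not isomorphic, but they have the same leaf-deleted subgraphs. They have $s^{O(s)}$ vertices, and the largest weight is $s(s-1)$.
\end{proof}

\section{Separators}\label{sec:separators}

Two components of $G-B$ are \emph{parallel} if some automorphism of $G$ swaps them and fixes all other vertices. We first treat graphs with many parallel components. We will then show that a non-reconstructible graph with many components gives rise to one with many parallel components.

Fix positive integers $r$ and $h$. Call a vertex of a graph $F$ \emph{outer} if it lies in a connected set $U$ with $|U|\leq r$ and $|N(U)|\leq h$. The other vertices form the \emph{core} of $F$. The components of the graph induced by the outer vertices are the \emph{pieces}, and a \emph{$j$-piece} is a piece with $j$ vertices.

\begin{observation}\label{obs:core}
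A vertex $v$ that is adjacent to $h+1$ disjoint connected sets of size $r$, none containing $v$, lies in the core.
\end{observation}

Indeed, if $v\in U$ and $|N(U)|\leq h$, then one of these sets avoids $N(U)$. It is then contained in $U$, so $|U|>r$.

\begin{definition}
An \emph{anchor} is a core vertex adjacent to at least $h+1$ of the $r$-pieces. A piece is \emph{free} if it has at most $r$ vertices and each of its neighbours is adjacent to at least $h+1$ other $r$-pieces. The \emph{signature} of $F$ lists the following four numbers: the number of core vertices, the number of vertices in pieces larger than $r$, the number of anchors, and the number of vertices in pieces that have a neighbour which is not an anchor.
\end{definition}

\begin{lemma}\label{lem:signature}
The signature of $F-v$ is lexicographically at most that of $F$, with equality if and only if $v$ lies in a free piece. In that case, $F-v$ has the same core and the same anchors as $F$.
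\end{lemma}
\begin{proof}
An outer vertex other than $v$ stays outer in $F-v$, as we can pass to a component of $U-v$. So the core can only shrink. Suppose that it does not. Then $v$ lies in a piece $P$, and the pieces of $F-v$ are the other pieces of $F$ and the components of $P-v$. If $|P|>r$, then the second entry drops. Otherwise it is unchanged, and the set of anchors can only shrink. If this set is unchanged too, then the fourth entry drops unless all neighbours of $P$ are anchors. So equality implies that $|P|\leq r$ and that all neighbours of $P$ are anchors of $F-v$. This means that $P$ is free.

Conversely, let $v$ lie in a free piece $P$. By Observation~\ref{obs:core}, $N(P)$ lies in the core of $F-v$. Suppose that a set $U$ shows that a core vertex of $F$ is outer in $F-v$. Then $U$ avoids $N(P)$ and, being connected, it also avoids $P$. So $U$ has the same neighbours in $F$, a contradiction. Hence the core is unchanged, and then so are the anchors and the signature.
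\end{proof}

The lemma lets us recognise cards in which one vertex of a free piece is missing. The next step recovers the graphs in which a whole piece is missing. Call a vertex of a piece $P$ \emph{non-separating} if $P$ minus that vertex is connected or empty. Put $w(\emptyset)=1$ and $w(P)=\sum_vw(P-v)$, summed over the non-separating vertices. This is a positive integer.

On the vector space whose basis is the set of isomorphism classes of graphs, define linear maps
\[
D_j[F]=\sum_v[F-v],\qquad E_j[F]=\sum_Pw(P)[F-P].
\]
Here $P$ ranges over the free $j$-pieces of $F$, and $v$ over their non-separating vertices.

\begin{lemma}\label{lem:whole}
If $G$ and $H$ have the same deck and both have a free $r$-piece, then $E_r[G]=E_r[H]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:signature}, the cards obtained by deleting a vertex of a free piece are exactly the cards of largest signature. Among them, take those with the fewest $r$-pieces, and among these, one with the fewest pieces. In both $G$ and $H$, it arises by deleting a non-separating vertex of an $r$-piece. So $G$ and $H$ have the same multiset of piece sizes. A card of largest signature therefore shows whether a non-separating vertex of a $j$-piece was deleted. This gives $D_j[G]=D_j[H]$ for all $j\leq r$.

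We have $E_1=D_1$, and we claim that
\[
E_j=E_{j-1}D_j-D_jE_{j-1}\qquad(2\leq j\leq r).
\]
A piece with fewer than $r$ vertices is free exactly when its neighbours are anchors. So, by Lemma~\ref{lem:signature}, deleting a non-separating vertex $v$ of a free $j$-piece $P$ creates the free $(j-1)$-piece $P-v$ and changes no other free $(j-1)$-piece. Deleting a free $(j-1)$-piece, one vertex at a time, does not change the core or the free $j$-pieces. Hence all terms cancel, except those in which first $v$ and then $P-v$ is deleted. These sum to $E_j$, which proves the claim. By induction, $E_j([G]-[H])=0$ for all $j\leq r$.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $G$ have $n$ vertices. Suppose that $G-B$ has at least $2d+t(2n)+2$ mutually parallel components with at most $d$ neighbours. Then $G$ is reconstructible.
\end{lemma}
\begin{proof}
Let $\mu$ be the number of these components, let $r$ be their order, and put $h=d+1$. By Observation~\ref{obs:core}, they are free $r$-pieces.

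Let $H$ have the same deck. For a vertex $v$ in one of the components, we have $G-v\cong H-v'$ for some $v'$. Of the $\mu-1$ remaining components, at least $(\mu-1)/2\geq h+2$ have the same neighbourhood in $H$, since only $v'$ can distinguish their neighbourhoods. This neighbourhood has size at most $h$. So $H$ also has a free $r$-piece, and $E_r[G]=E_r[H]$ by Lemma~\ref{lem:whole}.

Divide the $r$-pieces of a graph $F$ into classes of parallel pieces. The \emph{surplus} of a class with at least $h+1$ members is its size minus $h+1$. Form a coloured graph $X(F)$ as follows. Keep only $h+1$ pieces from each such class, and add a \emph{marker} joined to all their vertices. Use three colours, for the core, the pieces and the markers. Two graphs are isomorphic if and only if their coloured graphs are isomorphic by a map that preserves the surpluses.

Every piece in a class of positive surplus is free. Deleting a free $r$-piece preserves the sum of $\min\{|\mathcal C|,h+1\}$ over all classes $\mathcal C$ if its class has positive surplus, and lowers this sum otherwise. The graph $G$ has a class of positive surplus. So does $H$, because some term of $E_r[H]$ has a class of size at least $\mu-1$. Hence the terms of $E_r[G]$ and $E_r[H]$ that come from classes of positive surplus coincide. In particular, $X(G)\cong X(H)$, and this coloured graph has at most $2n$ vertices.

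Decorate the marker of a class with the object $(w,l)$, where $l$ is its surplus and $w=w(P)$ for its pieces $P$. This object has size $l$, and for $l\geq1$ its cards are $w(l+h+1)$ copies of $(w,l-1)$. All other vertices get a fixed object of size zero. We have shown that $G$ and $H$ give decorations with the same deck. One object has size at least $\mu-h-1\geq t(2n)$, and objects of positive size are determined by their cards. So Lemma~\ref{lem:decor} gives $G\cong H$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:separator}
There is an absolute constant $C$ with the following property. Let $G$ be a graph on $n\geq3$ vertices, let $B$ be a non-empty set of vertices, and let $d\geq0$ be an integer. If $G-B$ has at least
\[
C\,|B|\,(d+\log^2n)\log n
\]
components with at most $d$ neighbours each, then $G$ is reconstructible.
\end{theorem}
\begin{proof}
Suppose that $H\not\cong G$ has the same deck. Let $\Omega$ be the set of injective, edge-preserving maps from $G[B]$ into $G$ or into $H$, so that $|\Omega|\leq2n^{|B|}$. For a function on $\Omega$, let $\lambda$ be its sum over the maps into $G$ minus its sum over the maps into $H$.

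A \emph{bridge} is a connected graph on at most $n$ vertices together with a set of edges joining it to $B$, up to isomorphisms that fix $B$ pointwise. Call it \emph{thin} if it has at most $d$ neighbours in $B$. For a bridge $\beta$, let $f_\beta(\omega)$ count the injective, edge-preserving extensions of $\omega\in\Omega$ to $\beta$. A monomial in the $f_\beta$ corresponds to the graph $F$ obtained by attaching disjoint copies of its bridges to $G[B]$. Order the monomials by putting fewer vertices first, then more edges first, then more thin bridges first, and then lexicographically. This order is compatible with multiplication.

Write $\emb(F,G)$ for the number of injective, edge-preserving maps from $F$ to $G$. The monomial of $F$ counts maps in which different bridges may overlap. Grouping these maps by their overlaps shows that $\lambda$ takes the value $\emb(F,G)-\emb(F,H)$, plus similar differences for graphs with fewer vertices than $F$. By Kelly's lemma, the value is zero if $F$ has fewer than $n$ vertices. If $F$ has $n$ vertices and at least as many edges as $G$ and $H$, then the value is non-zero exactly when $F\cong G$ or $F\cong H$.

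So the least monomial on which $\lambda$ is non-zero is a graph $F$ isomorphic to $G$ or $H$, with at least as many thin bridges as $G$ has at $B$. Let $\mu_1,\mu_2,\dots$ be the multiplicities of its different thin bridges, and put $\mu=2d+t(2n)+2$. Since $F$ is not reconstructible, Lemma~\ref{lem:parallel} gives $\mu_i<\mu$ for all $i$. By Lemma~\ref{lem:least}, $\prod_i(\mu_i+1)\leq2n^{|B|}$. Concavity gives $\log(\mu_i+1)\geq\mu_i(\log\mu)/\mu$, and therefore
\[
\sum_i\mu_i\leq(1+|B|\log n)\frac{\mu}{\log\mu}=O\bigl(|B|(d+\log^2n)\log n\bigr).
\]
For sufficiently large $C$, this is a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be a non-reconstructible graph on $n\geq3$ vertices.
\begin{enumerate}
\item Deleting $q\geq1$ vertices from $G$ leaves fewer than $Cq(q+\log^2n)\log n$ components.
\item If $G$ has no $K_p$ minor, then deleting $q\geq1$ vertices leaves at most $C_p\,q\log^3n$ components, where $C_p$ depends only on $p$.
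\item $G$ contains a path on $\Omega(\log n/\log\log n)$ vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement, take $d=q$ in Theorem~\ref{thm:separator}.

For the second, graphs with no $K_p$ minor have at most $c_p$ times as many edges as vertices, for some constant $c_p$~\cite{Mader}. Suppose that there are at least $q$ components, and contract each to a vertex. We see that at least half of them have at most $4c_p$ neighbours. Now apply Theorem~\ref{thm:separator}.

For the third, let a longest path have $\ell\leq\log n$ vertices. The graph $G$ is connected, and a depth-first search tree has a vertex with at least $n^{1/\ell}-1$ children. Deleting this vertex and its ancestors leaves at least that many components. The first statement gives $n^{1/\ell}=O(\log^4n)$.
\end{proof}

\section{Concluding remarks}

Parity constructions defeat leaf-reconstruction for any number of leaves, but we have seen that the structure they can hide at one place has only polylogarithmic size. The examples of Theorem~\ref{thm:example} concern leaf-deleted subgraphs only. We do not claim that they have the same full deck, and the remaining cards may well allow smaller bounds in all three of our reconstruction theorems.

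For leaf-deleted subgraphs, a factor $(\log\log n)^3$ separates Theorems~\ref{thm:pendant} and~\ref{thm:example}. For separators, the dependence on $d$ enters only through Lemma~\ref{lem:parallel}, where it is needed to recognise the core. It would be interesting to remove it. In particular, does every non-reconstructible graph on $n$ vertices have toughness at least $(\log n)^{-O(1)}$?

\end{document}
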